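\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\wD}{\widetilde D}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Harmonic hulls in odd dimensions]{Monodromy and existence of the harmonic hull in odd dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harmonic functions on a domain $D\subset\R^n$ continue analytically along all paths in a domain of $\C^n$, the cell of harmonicity of $D$. For even $n\ge4$ the continuation is single-valued, and the cell is the harmonic hull of $D$. For odd $n$ it can be multivalued. We determine its monodromy for every domain, and obtain a necessary and sufficient condition for the hull to exist. The harmonic envelope of holomorphy is a Galois covering of the cell, whose group records the parts of the complement that round $(n-2)$-spheres can sweep over an odd number of times. In $\R^3$, all images of $D$ under diffeomorphisms have a hull if and only if $\pi_2(D)=0$. On the other hand, every smoothly bounded domain has some diffeomorphic image with a hull. We also find the sharp thickness of a collar around a convex hole in $\R^3$ which forces monodromy, and the exact threshold for ellipsoidal shells in all odd dimensions.
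\end{abstract}

\maketitle

\section{Introduction}

All harmonic functions on a domain $D\subset\R^n$ extend holomorphically to a common neighbourhood of $D$ in $\C^n$. The study of how far they extend goes back to Aronszajn and Lelong \cite{Le}; see the books \cite{ACL,Av}. The Newtonian kernel with pole at a point $t\notin D$ is singular on the isotropic cone with vertex $t$. After all these cones are removed from $\C^n$, the component containing $D$ is the \emph{cell of harmonicity} $\wD$. It is classical that harmonic functions continue along every path in $\wD$.

For even $n\ge4$ this continuation is single-valued for every $D$, and $\wD$ is called the \emph{harmonic hull}. Eastwood and Xu \cite{EX} gave a twistor proof of this theorem and drew attention to the different behaviour of odd dimensions. There the kernel contains a square root, and already for $\R^3\setminus\{0\}$ the continuation is two-valued. One must then work with a Riemann domain, the harmonic envelope of holomorphy, studied by Siciak \cite{Si} and Jarnicki \cite{Ja}. Integral formulas on the cell and related results for other operators are due to Ryan \cite{Ry}, Kol\'a\v r \cite{Ko} and Ebenfelt \cite{Eb}. To our knowledge, in odd dimensions these works give sufficient conditions and examples, and leave the following question open.

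\medskip
\textbf{Which domains of odd dimension have a harmonic hull, and what is the envelope of those that do not?}
\medskip

We answer both parts for arbitrary domains. A point of $\wD$ corresponds to a round $(n-2)$-sphere in $D$, and a path to a moving sphere. The hull fails to exist exactly when a sphere can grow out of a point, pass an odd number of times over some point of the complement, and shrink to a point again, all within $D$.

This condition is metric, unlike the condition of simple connectivity that appears in the plane. We show that diffeomorphic domains with $k$ holes can have any of the sheet numbers $1,2,4,\dots,2^k$. In $\R^3$ we determine exactly when topology alone guarantees a hull, and we find the best constant in a metric condition which rules it out. Continuation along paths is the classical part of our results. We reprove it in a form from which the monodromy can be read off.

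The paper is organized as follows. Section \ref{s-main} contains the definitions and the main theorems. Section \ref{s-sweep} deals with moving spheres. The envelope is constructed in Section \ref{s-ext}, and the branches of a harmonic function are computed in Section \ref{s-rep}. Section \ref{s-top} treats the role of topology, and Section \ref{s-conv} treats convex holes. In Section \ref{s-ex} we give the examples which show that our constants are sharp.

\section{Main results}\label{s-main}

Throughout, $n\ge3$ is odd, $D\subset\R^n$ is a connected open set, and $K:=\R^n\setminus D$. Harmonic functions are complex-valued. A \emph{hole} of $D$ is a component of $K\cup\{\infty\}\subset S^n$ which does not contain $\infty$.

Put $q(z):=z_1^2+\dots+z_n^2$. For $z=x+iy\in\C^n$ and $t\in\R^n$ we have
\begin{equation}\label{e-q}
q(z-t)=|x-t|^2-|y|^2+2i\,(x-t)\cdot y.
\end{equation}
Define
\[
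T(z):=\{t\in\R^n:q(z-t)=0\},\qquad B(z):=\{t\in\R^n:q(z-t)\in(-\infty,0]\}.
\]
If $y\ne0$, then $B(z)$ is the closed ball of centre $x$ and radius $|y|$ in the hyperplane $x+y^\perp$, and $T(z)$ is its boundary sphere. If $y=0$, both sets equal $\{x\}$. They depend continuously on $z$ in the Hausdorff metric, so
\[
W:=\{z\in\C^n:T(z)\subset D\}
\]
is open. The cell $\wD$ is the component of $W$ containing $D$.

\begin{defn}
We say that $D$ \emph{has a harmonic hull} if every harmonic function on $D$ extends holomorphically to $\wD$.

An \emph{extension domain} of $D$ is a connected unramified Riemann domain over $\C^n$, together with a continuous lift of $D$, to which every harmonic function on $D$ extends holomorphically. The \emph{envelope} of $D$ is the extension domain into which every other one maps, compatibly with the projections and the lifts of $D$.
\end{defn}

\begin{defn}
A \emph{sweep} in $D$ is a path $\gamma:[0,1]\to W$ with both endpoints in $D$. For $t\in K$, let $2\pi w_\gamma(t)$ be the increase of $\arg q(\gamma(s)-t)$ on $[0,1]$. We set
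\[
G(D):=\{(-1)^{w_\gamma}:\gamma\text{ is a sweep in }D\}.
\]
\end{defn}

Since $q(x-t)>0$ for $x\in D$, the function $w_\gamma$ is integer-valued. It is locally constant on $K$ and vanishes for large $|t|$, so it is constant on each hole. Paths in $D$ have $w_\gamma=0$, and any two sweeps can be joined by such a path. Hence $G(D)$ is a subgroup of the group $\Gamma$ of continuous functions $K\to\{\pm1\}$ which equal $1$ outside a compact set.

\begin{thm}[Extension Theorem]\label{t-ext}
The envelope of $D$ is the Galois covering of $\wD$ associated with the homomorphism
\[
\pi_1(\wD)\to G(D),\qquad \gamma\mapsto(-1)^{w_\gamma}.
\]
It is a Stein manifold. In particular:
\begin{enumerate}[label=(\roman*)]
\item $D$ has a harmonic hull if and only if $w_\gamma$ is even for every sweep $\gamma$;
\item the number of sheets is a power of $2$ or countably infinite, and it is at most $2^k$ if $D$ has $k$ holes.
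\end{enumerate}
\end{thm}

Let $A\subset K$ be compact and relatively open, and let $u$ be harmonic on $D$. There is a unique harmonic function $u_A$ on $\R^n\setminus A$, vanishing at infinity, such that $u-u_A$ extends harmonically to $D\cup A$ (see Section \ref{s-rep}). We call it the principal part of $u$ on $A$.

\begin{thm}[Representation Formula]\label{t-rep}
Let $\gamma$ be a sweep and $A:=\{t\in K:w_\gamma(t)\text{ is odd}\}$. The continuation of a harmonic function $u$ along $\gamma$ ends with the germ of
\[
u-2u_A .
\]
\end{thm}

The next theorem describes how much of the answer is topological.

\begin{thm}\label{t-top}\mbox{}
\begin{enumerate}[label=(\roman*)]
\item Let $n=3$. Then $\varphi(D)$ has a harmonic hull for every diffeomorphism $\varphi$ of $\R^3$ if and only if $\pi_2(D)=0$.
\item If $D$ is bounded with smooth boundary, then $\varphi(D)$ has a harmonic hull for some compactly supported diffeomorphism $\varphi$ of $\R^n$.
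\item For $0\le j\le k$ there is a bounded domain with smooth boundary, diffeomorphic to a ball with $k$ disjoint closed balls removed, whose envelope has exactly $2^j$ sheets.
\end{enumerate}
\end{thm}

We finish with two sharp metric results. A convex body is a compact convex set with nonempty interior, and sums of sets are Minkowski sums.

\begin{thm}\label{t-conv}
Let $D\subset\R^3$ be a domain, and let $C\not\subset D$ be a convex body such that
\[
\Big(C+\tfrac13(C-C)\Big)\setminus C\subset D .
\]
Then $D$ has no harmonic hull. The constant $\frac13$ cannot be replaced by a smaller one.
\end{thm}

Thus, if $C=-C\subset\R^3$ and $\lambda>5/3$, the shell $\inte(\lambda C)\setminus C$ has a two-sheeted envelope. By the following theorem there is no such constant for $n\ge5$.

\begin{thm}\label{t-ell}
Let $a_1\ge\dots\ge a_n>0$ and $\lambda>1$. The shell
\[
D=\Big\{x\in\R^n:1<\sum_{j=1}^n\frac{x_j^2}{a_j^2}<\lambda^2\Big\}
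\]
has a harmonic hull if and only if $\lambda\le a_2/a_{n-1}$. Otherwise its envelope has two sheets.
\end{thm}

\section{Sweeps}\label{s-sweep}

In this section we collect three ways of computing $w_\gamma$. The first is immediate from the definition of $B(z)$.

\begin{lem}\label{l-miss}
If $t\in K$ and $t\notin B(\gamma(s))$ for all $s$, then $w_\gamma(t)=0$.
\end{lem}

\begin{lem}\label{l-round}
If $D$ contains a round $(n-1)$-sphere, then there is a sweep with $w_\gamma=1$ on the part of $K$ inside the sphere and $w_\gamma=0$ on the rest of $K$.
\end{lem}

\begin{proof}
We may assume that the sphere is $|t|=R$. Let $\zeta=Re^{\pi is}$ and $\gamma(s)=\zeta e_n$. The sets $T(\gamma(s))$ are the parallels of the sphere, so $\gamma$ is a sweep. For $t=(t',t_n)$ and $\alpha=t_n+i|t'|$ we have
\[
q(\gamma(s)-t)=(\zeta-\alpha)(\zeta-\bar\alpha).
\]
The increase of $\arg(\zeta-\bar\alpha)$ along the upper half of the circle $|\zeta|=R$ equals that of $\arg(\zeta-\alpha)$ along the lower half, both run counterclockwise. So $w_\gamma(t)$ is the winding number of the full circle about $\alpha$. Since $|\alpha|=|t|$, the claim follows.
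\end{proof}

\begin{prop}\label{p-deg}
For every sweep $\gamma$ there is a continuous map $F:S^{n-1}\to D$ such that $w_\gamma(t)=\pm\deg(F,t)$ for all $t\in K$.
\end{prop}

\begin{proof}
Homotopies in $W$ with fixed endpoints do not change $w_\gamma$. We make $\gamma$ begin and end with short segments in the direction $ie_n$, and push the remaining part off $\R^n$, which has real codimension $n\ge3$. After smoothing, we may assume that
\[
\gamma(s)=x(s)+i\,r(s)\nu(s)
\]
with smooth $x,r,\nu$, where $|\nu|=1$, $r>0$ on $(0,1)$ and $r(0)=r(1)=0$.

Choose a smooth path $\rho(s)\in SO(n)$ with $\rho(s)e_n=\nu(s)$, and put
\[
\Phi(s,v):=x(s)+r(s)\rho(s)v,\qquad s\in[0,1],\quad v\in e_n^\perp,\quad |v|\le1 .
\]
Then $\Phi(s,\cdot)$ parametrizes $B(\gamma(s))$. Let $F$ be the restriction of $\Phi$ to the boundary of the cylinder, which is a topological sphere. Its image is $\bigcup_sT(\gamma(s))\subset D$. Off this image both $w_\gamma$ and $\deg(F,\cdot)$ are defined and locally constant. By Sard's theorem it suffices to compare them at a regular value $t$ of $\Phi$.

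The points of $\Phi^{-1}(t)$ correspond bijectively to the times $s$ at which $q(\gamma(s)-t)<0$. At such a point the Jacobian of $\Phi$ is $r^{n-1}\,\partial_s\Phi\cdot\nu$, up to a sign depending only on $n$. Differentiating $(\Phi-x)\cdot\nu=0$ in $s$, we get at that point
\[
\partial_s\Phi\cdot\nu=\frac{d}{ds}\big[(x-t)\cdot\nu\big]=\frac1{2r}\,\frac{d}{ds}\im q(\gamma(s)-t).
\]
Thus $q(\gamma(s)-t)$ crosses the negative axis transversally. The signed number of crossings, which is $\pm w_\gamma(t)$, is the signed number of preimages of $t$, which is $\pm\deg(F,t)$.
\end{proof}

\section{Extension Theorem}\label{s-ext}

We realize the envelope as a space of square roots defined on the complement of $D$.

\begin{defn}
A \emph{branch} at $z\in\wD$ is a continuous function $\sigma:K\to\C$ such that $\sigma(t)^2=q(z-t)$, and $\re\sigma(t)>0$ for all sufficiently large $|t|$. We denote by $Y$ the set of all pairs $(z,\sigma)$, and put $\pi(z,\sigma):=z$.
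\end{defn}

If $z_0\in\C^n$ and $P\subset\R^n$ is a closed set disjoint from $T(z_0)$, then $|q(z_0-t)|\ge c(1+|t|^2)$ on $P$ for some $c>0$. Hence, for all $z$ in a small ball about $z_0$,
\begin{equation}\label{e-ratio}
\Big|\frac{q(z-t)}{q(z_0-t)}-1\Big|<\frac12,\qquad t\in P.
\end{equation}
Take $P=K$. Multiplication by the principal square root of this quotient is a bijection from the branches at $z_0$ to the branches at $z$. These local trivializations make $\pi:Y\to\wD$ a covering. Its fibres are nonempty, because $\sigma_x(t):=|x-t|$ is a branch at $x\in D$. The group $\Gamma$ acts on $Y$ by $(z,\sigma)\mapsto(z,\varepsilon\sigma)$, and the action on each fibre is simply transitive.

Let $X$ be the component of $Y$ which contains the lift $\{(x,\sigma_x):x\in D\}$ of $D$. If $\gamma$ is a sweep from $a$ to $b$, its lift starting at $(a,\sigma_a)$ ends at
\begin{equation}\label{e-lift}
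\big(b,(-1)^{w_\gamma}\sigma_b\big).
\end{equation}
Therefore the stabilizer of $X$ in $\Gamma$ is $G(D)$, and $X\to\wD$ is the Galois covering named in Theorem \ref{t-ext}.

\begin{lem}\label{l-nbhd}
For $(z,\sigma)\in Y$ there are an open set $V\subset\R^n$ and a continuous function $\tau$ on $V$ such that:
\begin{enumerate}[label=(\roman*)]
\item $\R^n\setminus V$ is a compact subset of $D$, and $\overline V\cap T(z)=\varnothing$;
\item $\tau(t)^2=q(z-t)$ on $V$, $\tau=\sigma$ on $K$, and $\re\tau(t)>0$ for large $|t|$.
\end{enumerate}
\end{lem}

\begin{proof}
For large $R$ we have $\re q(z-t)>0$ on $\{|t|\ge R\}$, and $\sigma$ is the principal root on the part of $K$ lying there. So $\sigma$ extends to a continuous root on the closed set $K_R:=K\cup\{|t|\ge R\}$. By Tietze's theorem this root extends to a continuous function $\theta$ on $\R^n$. Choose $\delta>0$ smaller than the distance from $T(z)$ to $K_R$, and put
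\[
V:=\Big\{t:\operatorname{dist}(t,T(z))>\delta,\ \Big|\frac{\theta(t)^2}{q(z-t)}-1\Big|<\frac12\Big\},
\qquad
\tau:=\theta\,\Big(\frac{\theta^2}{q(z-\cdot)}\Big)^{-1/2},
\]
with the principal root. Then $V\supset K_R$, and (i) and (ii) hold.
\end{proof}

Let $E(x)=c_n|x|^{2-n}$ be the fundamental solution of $\Delta$, and let $u$ be harmonic on $D$. Given $(z,\sigma)\in Y$, take $(V,\tau)$ as in Lemma \ref{l-nbhd}, and take $\chi\in C_c^\infty(D)$ equal to $1$ near $\R^n\setminus V$. The function $\Delta(\chi u)$ has compact support in $V\cap D$, so we can define
\begin{equation}\label{e-ext}
\widetilde u(z,\sigma):=c_n\int_V\tau(t)^{2-n}\,\Delta(\chi u)(t)\,dt .
\end{equation}

\begin{prop}\label{p-ext}
The value \eqref{e-ext} does not depend on $V$, $\tau$ or $\chi$. The function $\widetilde u$ is holomorphic on $Y$, and $\widetilde u(x,\sigma_x)=u(x)$ for $x\in D$.
\end{prop}

\begin{proof}
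Locally $\tau^{2-n}$ is a determination of $q(z-t)^{1-n/2}$, so it is harmonic on $V$. If $\chi,\chi'$ are two cutoffs for the same $V$, then $(\chi-\chi')u$ has compact support in $V\cap D$. Integration by parts shows that they give the same value.

Let $(V,\tau)$ and $(V',\tau')$ be two choices. The subset $V''$ of $V\cap V'$ on which $\tau=\tau'$ is open, and it contains $K$ and all large $t$. So its complement is a compact subset of $D$. A cutoff for $V''$ is a cutoff for both $V$ and $V'$, and with it the two integrals coincide.

Now apply \eqref{e-ratio} with $P=\overline V$. At all points $(z',\sigma')$ near $(z,\sigma)$ we may use the same $V$ and $\chi$, and replace $\tau$ by
\[
\tau(t)\big(q(z'-t)/q(z-t)\big)^{1/2}.
\]
Hence $\widetilde u$ is holomorphic. Finally, at $(x,\sigma_x)$ we may take $\tau(t)=|x-t|$ outside a small closed ball about $x$. Then \eqref{e-ext} equals $(E*\Delta(\chi u))(x)=u(x)$.
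\end{proof}

\begin{proof}[Proof of Theorem \ref{t-ext}]
By Proposition \ref{p-ext}, $X$ is an extension domain. Let $\pi':X'\to\C^n$ be another one. For $t\in K$, let $f_t$ be the extension to $X'$ of the harmonic function $|x-t|^{2-n}$. A holomorphic function on $X'$ vanishing on the lift of $D$ is zero, so
\[
f_t(\eta)^2\,q(\pi'(\eta)-t)^{n-2}=1,\qquad \eta\in X'.
\]
Thus $q(\pi'(\eta)-t)\neq0$ for all $t\in K$. This means that $\pi'(X')\subset W$, and so $\pi'(X')\subset\wD$ by connectedness.

Since $n$ is odd, we can set
\[
\sigma_\eta(t):=f_t(\eta)\,q(\pi'(\eta)-t)^{(n-1)/2}.
\]
For each fixed $t$, this is a continuous square root of $q(\pi'(\eta)-t)$ on $X'$, equal to $|x-t|$ on the lift of $D$. Join the lift of a point $a\in D$ to $\eta$ by a path in $X'$. Project this path to $\wD$ and lift it to $X$, starting at $(a,\sigma_a)$. By uniqueness of continuous square roots, the lift ends at $(\pi'(\eta),\sigma_\eta)$, whichever path was chosen. Hence $\eta\mapsto(\pi'(\eta),\sigma_\eta)$ is the required map $X'\to X$, and $X$ is the envelope.

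A boundary point $z$ of $\wD$ does not belong to $W$. So for some $t\in K$ the function $1/q(\cdot-t)$, which is holomorphic on $\wD$, tends to infinity at $z$. Hence $\wD$ is holomorphically convex. An unramified covering of a Stein manifold is Stein \cite{St}, so $X$ is Stein.

If $G(D)$ is trivial, then $X=\wD$. Conversely, if $D$ has a hull, then $\wD$ is an extension domain. The connected covering $X\to\wD$ then has a section, so $G(D)$ is trivial. This proves (i). For (ii), note that $G(D)$ has exponent at most $2$ and is a quotient of the countable group $\pi_1(\wD)$. If $D$ has $k$ holes, then $\Gamma\cong\{\pm1\}^k$.
\end{proof}

\begin{cor}
Suppose that $D$ has $k$ holes, and choose points $t_1,\dots,t_k$, one in each. The envelope of $D$ is the component of
\[
\{(z,s)\in\wD\times\C^k:s_j^2=q(z-t_j),\ j=1,\dots,k\}
\]
containing the points $(x,|x-t_1|,\dots,|x-t_k|)$, $x\in D$.
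\end{cor}

\begin{proof}
An element of $\Gamma$ is determined by its values at $t_1,\dots,t_k$. So this covering and $X$ correspond to the same subgroup of $\pi_1(\wD)$.
\end{proof}

\begin{exa}
By Lemma \ref{l-round}, the complement of $k$ disjoint closed balls has an envelope with $2^k$ sheets, and the envelope of $\R^n\setminus\mathbb Z^n$ has infinitely many sheets.
\end{exa}

\section{Representation Formula}\label{s-rep}

Let $A\subset K$ be compact and relatively open. Choose $\psi\in C_c^\infty(\R^n)$ equal to $1$ near $A$ and to $0$ near $K\setminus A$. The function $g:=\Delta(\psi u)$ has compact support in $D$, and we extend it by zero. Put
\begin{equation}\label{e-pp}
u_A:=\psi u-E*g .
\end{equation}
This function is harmonic on $\R^n\setminus A$ and vanishes at infinity. Moreover, $u-u_A=(1-\psi)u+E*g$ is harmonic on $D\cup A$. The difference of two functions with these properties extends harmonically to $\R^n$ and vanishes at infinity. Hence $u_A$ is unique, and in particular it does not depend on $\psi$.

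\begin{proof}[Proof of Theorem \ref{t-rep}]
Let $\varepsilon=(-1)^{w_\gamma}$. By \eqref{e-lift} it is enough to show that
\[
\widetilde u(x,\varepsilon\sigma_x)=u(x)-2u_A(x),\qquad x\in D.
\]
Fix $x$ and a large $R$. Choose disjoint open sets $V_1\supset A$ and $V_2\supset(K\setminus A)\cup\{|t|\ge R\}$ whose closures do not contain $x$. Choose smooth functions $\psi_1,\psi_2$ supported in $V_1,V_2$, such that $\psi_1=1$ near $A$, and $\psi_2=1$ near $K\setminus A$ and near infinity. Put $g_j:=\Delta(\psi_ju)$.

In \eqref{e-ext} we use $V=V_1\cup V_2$ and $\chi=1-\psi_1-\psi_2$, so that $\Delta(\chi u)=-g_1-g_2$. For the branch $\sigma_x$ we take $\tau=|x-t|$. For the branch $\varepsilon\sigma_x$ we change the sign of $\tau$ on $V_1$. Since $2-n$ is odd, we obtain
\[
u(x)=-(E*g_1)(x)-(E*g_2)(x),\qquad
\widetilde u(x,\varepsilon\sigma_x)=(E*g_1)(x)-(E*g_2)(x).
\]
As $\psi_1(x)=0$, formula \eqref{e-pp} gives $u_A(x)=-(E*g_1)(x)$. The identity follows.
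\end{proof}

\begin{cor}
A harmonic function $u$ on $D$ extends holomorphically to $\wD$ if and only if it extends harmonically to $D\cup\varepsilon^{-1}(-1)$ for every $\varepsilon\in G(D)$.
\end{cor}

\begin{proof}
By Theorem \ref{t-rep}, $\widetilde u$ is invariant under $\varepsilon$ exactly when $u_A=0$, where $A=\varepsilon^{-1}(-1)$. By uniqueness of the principal part, this holds exactly when $u$ extends harmonically to $D\cup A$.
\end{proof}

\section{The role of topology}\label{s-top}

Proposition \ref{p-deg} and Theorem \ref{t-ext} give a sufficient condition in every odd dimension.

\begin{cor}\label{c-pi}
If $\pi_{n-1}(D)=0$, then $D$ has a harmonic hull.
\end{cor}

For example, every tubular neighbourhood of a closed connected surface of positive genus in $\R^3$ has a hull, although it has a hole.

\begin{proof}[Proof of Theorem \ref{t-top} (i)]
If $\pi_2(D)=0$, then Corollary \ref{c-pi} applies to every $\varphi(D)$.

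Suppose that $\pi_2(D)\ne0$. By the sphere theorem, the orientable $3$-manifold $D$ contains a smoothly embedded $2$-sphere which is not null-homotopic in $D$. By Alexander's theorem this sphere bounds a smooth ball in $\R^3$; see \cite{Ha} for both results. The ball must meet $K$. By the disc theorem \cite[Chapter 8]{Hi}, some diffeomorphism $\varphi$ of $\R^3$ takes it to a round ball. Lemma \ref{l-round} now shows that $G(\varphi(D))$ is nontrivial.
\end{proof}

For the second part we press the domain against flat walls. Let
\[
Q_j:=[j-1,j]\times[0,1]^{n-1},\qquad j=1,\dots,k .
\]
Denote the centre of $Q_j$ by $m_j$, and put $M:=\bigcup_j\partial Q_j$.

\begin{lem}\label{l-walls}
There is an open neighbourhood $N$ of $M$ such that $T(z)\subset N$ implies $m_j\notin B(z)$ for all $j$.
\end{lem}

\begin{proof}
Otherwise there are an index $j$ and points $z_l$ such that $m_j\in B(z_l)$ and $T(z_l)$ lies within distance $1/l$ of $M$. The sequence $z_l$ is bounded. A limit point $z$ satisfies $T(z)\subset M$ and $m_j\in B(z)$. It is not real, because $m_j\notin M$.

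The sphere $T(z)$ is a connected real-analytic manifold contained in the union of the finitely many hyperplanes spanned by facets of the cubes. So it lies in one of them, and so does its convex hull $B(z)$. But none of these hyperplanes contains $m_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-top} (ii) and (iii)]
(ii) The domain has finitely many holes, say $k$, and each contains a point outside $\overline D$. If $k=0$, then $\Gamma$ is trivial and there is nothing to prove. Otherwise, after a compactly supported diffeomorphism, we may assume that these points are $m_1,\dots,m_k$.

Let $m$ be the centre of the box $Q:=\bigcup_jQ_j$, and let $\overline D\cup Q\subset\{|x|<R\}$. Take a smooth function $\rho\ge0$ whose zero set is $M\cup\{|x|\ge R\}$ and which vanishes to infinite order there. The vector field
\[
v(x):=\begin{cases}\rho(x)(x-m_j),&x\in Q_j,\\ -\rho(x)(x-m),&x\notin Q,\end{cases}
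\]
is smooth and compactly supported. Its flow $\varphi_s$ fixes each $m_j$.

Let $p_j$ and $p$ be the Minkowski functionals of $Q_j$ and $Q$ about their centres. Put $d:=1-p_j$ on $Q_j$ and $d:=p-1$ off $Q$. This is a continuous, proper, nonnegative function with zero set $M$. For each $x\in\overline D$, the value $d(\varphi_s(x))$ decreases to $0$ as $s\to\infty$. By Dini's theorem the convergence is uniform, so $\varphi_s(D)\subset N$ for large $s$.

By Lemmas \ref{l-walls} and \ref{l-miss}, every sweep in $\varphi_s(D)$ has $w_\gamma(m_j)=0$ for all $j$. Each hole of $\varphi_s(D)$ contains one of these points, so $w_\gamma=0$.

(iii) By (ii) there is a diffeomorphic image $D_0$ of a ball with $k-j$ round holes which has a hull. Let $D$ be obtained by removing $j$ disjoint closed round balls from $D_0$. By the disc theorem, $D$ has the required diffeomorphism type. A sweep in $D$ is also a sweep in $D_0$, so the elements of $G(D)$ equal $1$ on $\R^n\setminus D_0$. By Lemma \ref{l-round}, all choices of signs on the $j$ new holes occur. Hence $|G(D)|=2^j$.
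\end{proof}

\section{Convex holes in three-space}\label{s-conv}

In this section we prove the first assertion of Theorem \ref{t-conv}. For a convex set $S$ we write
\[
S^*:=S+\tfrac13(S-S),
\]
and we denote its support function by $h_S$.

A planar convex body $S$ lies in a unique ellipse of least area, its L\"owner ellipse, which depends continuously on $S$. We use John's theorem \cite{Jo} in the following form. If this ellipse is the unit disc, then there are unit vectors $u_i\in S$ and weights $p_i>0$ with
\[
\sum_ip_i=1,\qquad \sum_ip_iu_i=0,\qquad \sum_ip_i(u_i\cdot v)^2=\tfrac12|v|^2\quad(v\in\R^2).
\]

\begin{lem}\label{l-john}
The L\"owner ellipse of a planar convex body $S$ is contained in $S^*$.
\end{lem}

\begin{proof}
The statement is affinely invariant, so we may assume that the ellipse is the unit disc. Let $|v|=1$, $a:=h_S(v)$ and $b:=h_S(-v)$. Then $0\le a,b\le1$, and
\[
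0\le\sum_ip_i(a-u_i\cdot v)(b+u_i\cdot v)=ab-\tfrac12 .
\]
In particular $a\ge\frac12$. The function $4a+1/(2a)$ increases for $a\ge\frac12$, so
\[
h_{S^*}(v)=\frac{4a+b}{3}\ge\frac13\Big(4a+\frac1{2a}\Big)\ge1 .\qedhere
\]
\end{proof}

Next we need a family of planes, crossing the body, in which these ellipses are round. That the topology of $S^2$ forces one round section is a familiar idea in convex geometry, going back to \cite{AMU}. The following lemma is a one-parameter version, in the spirit of continuation arguments in degree theory. Let $\mathcal E\to S^2$ be the bundle of traceless symmetric bilinear forms on the tangent planes $\nu^\perp$. Its Euler number is $\pm4$.

\begin{lem}\label{l-euler}
Let $Z$ be the zero set of a continuous section of the pull-back of $\mathcal E$ to $S^2\times[-1,1]$. Every open neighbourhood $O$ of $Z$ contains a path from $S^2\times\{-1\}$ to $S^2\times\{1\}$.
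\end{lem}

\begin{proof}
Suppose not. Let $O_-$ be the union of the components of $O$ which meet $S^2\times\{-1\}$, and put $O_+:=O\setminus O_-$. The two sets
\[
Z_\pm:=(Z\cap O_\pm)\cup(S^2\times\{\pm1\})
\]
are compact and disjoint. Take a smooth function $f$ equal to $\pm1$ on $Z_\pm$, and a regular value $c\in(-1,1)$. Then $\{f=c\}$ is a closed oriented surface homologous to $S^2\times\{-1\}$, so the Euler class of the bundle is nonzero on it. But the section has no zero on this surface, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-conv}, first assertion]
Fix $t\in C\setminus D$. Since $C\subset\inte C^*$, the set $N:=D\cup C=D\cup\inte C^*$ is open, and it contains $C^*$. Let $C_\delta$ be the closed $\delta$-neighbourhood of $C$, with $\delta>0$ so small that $C_\delta^*\subset N$.

For $(\nu,s)\in S^2\times[-1,1]$ let $H(\nu,s)$ be the plane
\[
p\cdot\nu=\frac{1+s}{2}\Big(h_C(\nu)+\frac\delta2\Big)-\frac{1-s}{2}\Big(h_C(-\nu)+\frac\delta2\Big).
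\]
Each of these planes meets $\inte C_\delta$, and for $s=\pm1$ it misses $C$. Let $L(\nu,s)$ be the L\"owner ellipse of $C_\delta\cap H(\nu,s)$. It depends continuously on $(\nu,s)$, and by Lemma \ref{l-john} it lies in $C_\delta^*\subset N$. Denote its centre by $x$ and its area by $\pi r^2$, and put
\[
z(\nu,s):=x+ir\nu .
\]
The traceless part of the quadratic form defining $L(\nu,s)-x$ is a section as in Lemma \ref{l-euler}. Its zero set $Z$ consists of the pairs for which $L(\nu,s)$ is a disc.

On $Z$ we have $B(z)=L(\nu,s)$, and $C\cap H(\nu,s)$ lies in the relative interior of this disc. Hence, on $Z$,
\begin{equation}\label{e-open}
B(z)\subset N,\qquad T(z)\subset D,\qquad q(z-t)\notin[0,\infty).
\end{equation}
For the last condition, observe that $q(z-t)$ is real only when $t\in H(\nu,s)$, and then it is negative. The conditions \eqref{e-open} are open in $(\nu,s)$. So Lemma \ref{l-euler} gives a path from $s=-1$ to $s=1$ along which they hold.

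At both ends of this path the disc $B(z)$ lies in a plane missing $C$, and hence in $D$. We can therefore shrink each of these two discs to its centre by letting $r$ tend to $0$. This completes the path $z(\nu,s)$ to a sweep $\gamma$.

By \eqref{e-q}, $\im q(z-t)$ is negative at the end $s=-1$ and positive at the end $s=1$. It keeps its sign while the discs shrink. Thus $q(\gamma-t)$ leaves the positive axis into the lower half-plane, avoids $[0,\infty)$, and returns to the positive axis from the upper half-plane. Consequently $w_\gamma(t)=-1$, and Theorem \ref{t-ext} (i) applies.
\end{proof}

\section{Shells with a harmonic hull}\label{s-ex}

We first show that the constant in Theorem \ref{t-conv} is optimal. If $C=-C$, then $C+\kappa(C-C)=(1+2\kappa)C$. So the following proposition completes the proof of that theorem.

\begin{prop}
For every $\lambda\in(1,5/3)$ there is a convex body $C=-C\subset\R^3$ such that $D=\inte(\lambda C)\setminus C$ has a harmonic hull.
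\end{prop}

\begin{proof}
Let $\Theta\subset\R^2$ be an equilateral triangle centred at $0$, with inradius $1$ and circumradius $2$. Note that $-\Theta\subset2\Theta$. Choose $\theta\in(\lambda-\frac23,1)$, and then $\ell$ with $(1-\theta)\ell/2>4\lambda$. Let $C$ be the convex hull of $\Theta\times\{\ell\}$ and $(-\Theta)\times\{-\ell\}$.

The sections of $C$ and $\lambda C$ at height $s\ell$ are, respectively,
\[
\frac{1+s}{2}\Theta+\frac{1-s}{2}(-\Theta)
\qquad\text{and}\qquad
\frac{\lambda+s}{2}\Theta+\frac{\lambda-s}{2}(-\Theta).
\]
For $\theta\le s\le1$, the first contains $a\Theta$ and the second is contained in $b\Theta$, where
\[
a:=\frac{1+\theta}{2},\qquad b:=\frac{3\lambda-\theta}{2}<2a .
\]
Let $t=(0,0,(1+\theta)\ell/2)$ be the centre of the prism $P:=a\Theta\times[\theta\ell,\ell]\subset C$. The only hole of $D$ is $C$. By Lemma \ref{l-miss}, it suffices to show that no $z$ satisfies both $T(z)\subset D$ and $t\in B(z)$.

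Suppose that such a $z$ exists. It is not real, and we let $H$ be the plane of the disc $B(z)$. This disc lies in $\lambda C$, hence in a vertical cylinder of radius $2\lambda$. It has a horizontal diameter, so its diameter is at most $4\lambda$. Therefore it lies in the open slab $\theta\ell<x_3<\ell$.

The convex set $P\cap H$ contains $t$ and misses $T(z)$, so it is contained in $B(z)$. In particular, it meets neither the top nor the bottom of $P$. It follows that $H$ is not vertical and that $H\cap(a\Theta\times\R)\subset B(z)$. The vertical projection of $B(z)$ is thus an ellipse which contains $a\Theta$ and is contained in $b\Theta$.

By Steiner's classical extremal properties, the circumscribed and inscribed circles of an equilateral triangle are its ellipses of least and greatest area. Hence $\pi(2a)^2\le\pi b^2$, which contradicts $b<2a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-ell}]
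Write $Q(x):=\sum_jx_j^2/a_j^2$. The shell has one hole, namely $C=\{Q\le1\}$. So its envelope has at most two sheets, and it has two exactly when $w_\gamma(0)$ is odd for some sweep.

Suppose that $w_\gamma(0)\ne0$. By Lemma \ref{l-miss} there is a point $z=x+iy$ with $T(z)\subset D$ and $0\in B(z)$. Then $r:=|y|>0$, and $B(z)$ lies in the hyperplane $H=y^\perp$. The convex set $C\cap H$ contains $0$ and misses $T(z)$, so it is contained in $B(z)$.

There is a unit vector $v\in H\cap\operatorname{span}(e_1,e_2)$, and it satisfies $Q(v)\le a_2^{-2}$. Hence $\pm a_2v\in B(z)$, which gives $r\ge a_2$. There is also a unit vector $v'\in H\cap\operatorname{span}(e_{n-1},e_n)$, and it satisfies $Q(v')\ge a_{n-1}^{-2}$. The points $x\pm rv'$ belong to $T(z)\subset D$, so
\[
\lambda^2>\tfrac12\big(Q(x+rv')+Q(x-rv')\big)\ge r^2Q(v')\ge a_2^2/a_{n-1}^2 .
\]

Conversely, suppose that $\lambda>a_2/a_{n-1}$. Choose a unit vector $e\in\operatorname{span}(e_1,e_n)$ with $Q(e)=a_2^{-2}$, and let $H$ be the span of $e,e_2,\dots,e_{n-1}$. In this orthonormal basis $Q|_H$ is diagonal, and
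\[
a_2^{-2}|v|^2\le Q(v)\le a_{n-1}^{-2}|v|^2,\qquad v\in H .
\]
Let $\nu$ be a unit normal to $H$, and let $p$ be $Q$-orthogonal to $H$ with $Q(p)=1$. Then $p\cdot\nu\ne0$. Fix $\mu$ with $1<\mu<\lambda a_{n-1}/a_2$, and put
\[
\gamma(s):=\mu\cos(\pi s)\,p+i\mu a_2\sin(\pi s)\,\nu .
\]
On $T(\gamma(s))$ we have $\mu^2\le Q\le\mu^2a_2^2/a_{n-1}^2<\lambda^2$, so $\gamma$ is a sweep. Moreover,
\[
\mu^{-2}q(\gamma(s))=|p|^2\cos^2(\pi s)-a_2^2\sin^2(\pi s)+i\,a_2(p\cdot\nu)\sin(2\pi s).
\]
This curve runs once around an ellipse which encloses the origin. Hence $w_\gamma(0)=\pm1$.
\end{proof}

\section{Final remarks}

For odd $n$, the operator $\Delta^m$ has a fundamental solution which is a multiple of $|x|^{2m-n}$. The proof of Proposition \ref{p-ext} applies unchanged when the integrand in \eqref{e-ext} is replaced by the corresponding multiple of $\tau^{2m-n}\Delta^m(\chi u)$. Since harmonic functions are polyharmonic, $X$ is also the envelope for polyharmonic functions of each fixed order. For even $n\ge4$, the integrand in \eqref{e-ext} depends only on $\tau^2$, and one recovers the classical existence of the hull.

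Corollary \ref{c-pi} holds in every odd dimension, but its converse in Theorem \ref{t-top} (i) relies on the sphere theorem. For $n\ge5$ we do not know a purely topological description of the domains all of whose diffeomorphic images have a harmonic hull.

\begin{thebibliography}{99}

\bibitem{ACL} N. Aronszajn, T. M. Creese and L. J. Lipkin, \emph{Polyharmonic functions}, Clarendon Press, Oxford, 1983.

\bibitem{AMU} H. Auerbach, S. Mazur and S. Ulam, \emph{Sur une propri\'et\'e caract\'eristique de l'ellipso\"{\i}de}, Monatsh. Math. Phys. \textbf{42} (1935), 45--48.

\bibitem{Av} V. Avanissian, \emph{Cellule d'harmonicit\'e et prolongement analytique complexe}, Hermann, Paris, 1985.

\bibitem{EX} M. Eastwood and F. Xu, \emph{Twistor theory and the harmonic hull}, arXiv:1012.2620.

\bibitem{Eb} P. Ebenfelt, \emph{Holomorphic extension of solutions of elliptic partial differential equations and a complex Huygens' principle}, J. London Math. Soc. (2) \textbf{55} (1997), 87--104.

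\bibitem{Ha} A. Hatcher, \emph{Notes on basic 3-manifold topology}, lecture notes, Cornell University.

\bibitem{Hi} M. W. Hirsch, \emph{Differential topology}, Graduate Texts in Mathematics 33, Springer, New York, 1976.

\bibitem{Ja} M. Jarnicki, \emph{Analytic continuation of harmonic functions}, Zeszyty Nauk. Uniw. Jagiello\'n. Prace Mat. \textbf{17} (1975), 93--104.

\bibitem{Jo} F. John, \emph{Extremum problems with inequalities as subsidiary conditions}, Studies and essays presented to R. Courant on his 60th birthday, Interscience, New York, 1948, 187--204.

\bibitem{Ko} M. Kol\'a\v r, \emph{Envelopes of holomorphy for solutions of the Laplace and Dirac equations}, Comment. Math. Univ. Carolin. \textbf{32} (1991), 479--494.

\bibitem{Le} P. Lelong, \emph{Prolongement analytique et singularit\'es complexes des fonctions harmoniques}, Bull. Soc. Math. Belg. \textbf{7} (1954), 10--23.

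\bibitem{Ry} J. Ryan, \emph{Cells of harmonicity and generalized Cauchy integral formulae}, Proc. London Math. Soc. (3) \textbf{60} (1990), 295--318.

\bibitem{Si} J. Siciak, \emph{Holomorphic continuation of harmonic functions}, Ann. Polon. Math. \textbf{29} (1974), 67--73.

\bibitem{St} K. Stein, \emph{\"Uberlagerungen holomorph-vollst\"andiger komplexer R\"aume}, Arch. Math. \textbf{7} (1956), 354--361.

\end{thebibliography}

\end{document}
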